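# A Short Proof of the Joint Onsager–Machlup Formula for State Paths and Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Joint maximum *a posteriori* (MAP) estimation of state paths and parameters in stochastic differential equations (SDEs) rests on a theorem of Dutra (2014), which expresses the probability of a small ball through the Onsager–Machlup functional. We give a short proof of that theorem. The main step is one exponential inequality, obtained from Liouville's formula and the Cauchy–Schwarz inequality. It replaces the stochastic Stokes theorem, the estimates on Lévy areas, and the Shepp–Zeitouni theorem. Two of the original hypotheses, second derivatives of the drift and Novikov's condition, are not needed.

## Notation

Integrals in $\mathrm dt$ or $\mathrm dY$ without limits run over $[0,T]$. The Euclidean norm is $|\cdot|$ and the supremum norm over $[0,T]$ is $\|\cdot\|_\infty$. The open unit ball of $\mathbb R^n$ is $\mathbb U$, and $b_k$ is the volume of the unit ball of $\mathbb R^k$. The space $\mathcal W_n^2$ consists of the absolutely continuous $x\colon[0,T]\to\mathbb R^n$ with $\dot x\in L^2$. We write $\mathrm E[F;\mathbb E]$ for the integral of $F$ over the event $\mathbb E$.

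## 1 Introduction

This paper concerns the fictitious density of the state path and parameters of an SDE, that is, the normalized limit of the probabilities of small balls. Dutra (2014, Thm. 2.9) computed it for systems with a random initial state, unknown parameters, and states that receive no noise. The result underlies the joint MAP estimator of Dutra et al. (2017).

### 1.1 Related literature

The functional goes back to Onsager and Machlup (1953) and Stratonovich (1971), and to Aihara and Bagchi (1999) for degenerate noise. Fujita and Kotani (1982) derived it by singular perturbation of a partial differential equation. Probabilistic proofs start with Girsanov's theorem and must then control a stochastic integral, given that a Wiener process stays in a thin tube. They do so in two ways.

The *geometric* proofs separate the radial and angular motions. They identify the radius with a Bessel process and use its orthogonality to the Lévy areas (Takahashi and Watanabe, 1981; Hara and Takahashi, 1996, 2016; Capitaine, 2000). Huang et al. (2026) carry this out for degenerate systems with smooth coefficients and smooth reference paths. Dutra's proof is also of this kind. It consists of nine lemmas, a stochastic Stokes theorem for random forms, and a martingale lemma of Capitaine. It also needs the theorem of Shepp and Zeitouni (1992) to reach all paths in $\mathcal W_n^2$.

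The *Taylor* proofs expand the drift and estimate the terms separately (Ikeda and Watanabe, 1981, Sec. VI.9; Shepp and Zeitouni, 1993; Capitaine, 1995; Lyons and Zeitouni, 1999). The Wiener integral, the diagonal and off-diagonal double integrals, and the remainder each have their own argument. The recent treatment of degenerate systems by Wu et al. (2026) takes the conditional moment estimates of Borell (1977) and Shepp and Zeitouni (1993) as inputs.

### 1.2 Purpose and contributions

We prove Dutra's theorem in full, with one inequality (Lemma 2.4) in place of all these estimates. A Girsanov density has expectation at most one. By Liouville's formula, this remains true on the tube after multiplying by the exponential of the integrated divergence of the drift. The geometric mean of the two bounds contains *half* of the divergence, as the Onsager–Machlup functional does. Tilting the two drifts in opposite directions makes the resulting bound sharp up to a constant. The constant is harmless because the bound holds for every multiple of the drift.

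Several ingredients are borrowed:

- The change of measure, the linearization, the integration by parts and the smooth approximation of $\dot x$ are standard in the works above. The Grönwall estimate for the noise-free states is as in Dutra (2014).
- The tilt is Doob's ground-state transform.
- Pairing two exponentials so that the tilt cancels comes from the forward–backward martingale method (Lyons and Zheng, 1988; Takeda, 1989), whose analytic counterpart is the method of Davies (1987). Here a change of variables replaces the backward martingale.
- Reading the divergence as a Jacobian is a familiar idea; see Dutra (2014, Sec. 3.3).

The contribution is Lemma 2.4 and its use to obtain the whole theorem, which to our knowledge are new.

### 1.3 Outline

Section 2.1 states and proves the theorem, and Section 2.2 deduces its posterior version. Section 3 concludes. Appendix A states the three textbook results that we use: Girsanov's theorem, the eigenfunction expansion for the driftless Wiener process, and Liouville's formula.

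## 2 Fictitious densities in SDEs

### 2.1 Prior fictitious density

Let $W$ be an $n$-dimensional Wiener process for a filtration $\{\mathcal E_t\}$. The noisy state $X_t\in\mathbb R^n$, the clean state $Z_t\in\mathbb R^q$ and the parameter $\Theta\in\mathbb R^m$ satisfy

$$
\mathrm dX_t=f(t,X_t,Z_t,\Theta)\,\mathrm dt+\boldsymbol G\,\mathrm dW_t,\qquad
\mathrm dZ_t=h(t,X_t,Z_t,\Theta)\,\mathrm dt
\tag{2.1}
$$

on $[0,T]$. Let $\mathbb A$ be the support of the law of $\Theta$.

**Assumption 2.1** (prior and dynamics).

a. *$(X_0,Z_0,\Theta)$ is $\mathcal E_0$-measurable and has a continuous density $\pi$.*

b. *$f$ and $h$ are uniformly continuous on $[0,T]\times\mathbb R^n\times\mathbb R^q\times\mathbb A$.*

c. *For each $\theta\in\mathbb A$, they are Lipschitz in $(x,z)$, uniformly in $t$, with a constant $L^\theta$.*

d. *The first partial derivatives of $f$ in $t$, $x$ and $z$ exist and are continuous on the set in (b).*

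e. *The constant matrix $\boldsymbol G$ is invertible.*

This is Assumption 2.8 of Dutra (2014) without the second derivatives and Novikov's condition. No control on the dependence of $L^\theta$ on $\theta$ is assumed.

For $x\in\mathcal W_n^2$, $z_0\in\mathbb R^q$ and $\theta\in\mathbb R^m$, define the event

$$
\mathbb B_\epsilon:=\bigl\{\|\boldsymbol G^{-1}(X-x)\|_\infty<\epsilon,\ |Z_0-z_0|<\epsilon,\ |\Theta-\theta|<\epsilon\bigr\}.
$$

**Theorem 2.2** (joint fictitious density). *Under Assumption 2.1 there are $a_1,a_2>0$ such that, for all $x\in\mathcal W_n^2$, $z_0\in\mathbb R^q$ and $\theta\in\mathbb R^m$,*

$$
\lim_{\epsilon\downarrow0}\frac{P(\mathbb B_\epsilon)}{a_1e^{-a_2/\epsilon^2}\epsilon^{m+n+q}}
=\pi(x(0),z_0,\theta)\,e^{J}.
\tag{2.2}
$$

*Here $z$ solves $\dot z=h(t,x,z,\theta)$ with $z(0)=z_0$, and*

$$
J:=-\frac12\int\bigl|\boldsymbol G^{-1}[f(t,x(t),z(t),\theta)-\dot x(t)]\bigr|^2\mathrm dt
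-\frac12\int\operatorname{div}_{\mathrm x}f(t,x(t),z(t),\theta)\,\mathrm dt .
$$

*For $\theta\notin\mathbb A$, where $\pi$ vanishes, the right-hand side of (2.2) is read as zero.*

The proof comes after two lemmas about the Wiener process. Let $Y$ be the coordinate process on $\mathcal C([0,T],\mathbb R^n)$. Let $Q_\epsilon$, with expectation $\mathrm E_\epsilon$, be the law of a Wiener process whose starting point is uniform on $\epsilon\mathbb U$. The *tube* is the event

$$
\mathbb T_\epsilon:=\{Y_t\in\epsilon\mathbb U\text{ for all }t\in[0,T]\}.
$$

Let $\gamma>0$ be the first Dirichlet eigenfunction of $\mathbb U$, with $\frac12\Delta\gamma=-\lambda\gamma$ and $\int_{\mathbb U}\gamma^2=1$. Put $\kappa:=b_n^{-1}(\int_{\mathbb U}\gamma)^2$. Brownian scaling and Lemma A.2 give

$$
\kappa e^{-\lambda T/\epsilon^2}\le Q_\epsilon(\mathbb T_\epsilon)=(\kappa+o(1))\,e^{-\lambda T/\epsilon^2}.
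\tag{2.3}
$$

A *drift* is a progressively measurable $\mathbb R^n$-valued process $F$ on the path space such that $\int|F_t|^2\mathrm dt<\infty$ for every path. Its stochastic exponential is a nonnegative local martingale, so

$$
M(F):=\exp\Bigl(\int F\cdot\mathrm dY-\frac12\int|F|^2\mathrm dt\Bigr)
\qquad\text{satisfies}\qquad \mathrm E_\epsilon[M(F)]\le1 .
\tag{2.4}
$$

A *field* is a function $u(t,y)=r(t)+u_0(t,y)$ with values in $\mathbb R^n$, where $r\in L^2$, $u_0$ is continuous, and $\nabla_yu_0$ is continuous and bounded. Inside time integrals and inside $M$, a field and its divergence in $y$ are evaluated at $(t,Y_t)$. In this way every field defines a drift.

**Lemma 2.3** (volume bound). *For every field $u$ and every $\epsilon>0$,*

$$
\mathrm E_\epsilon\Bigl[M(u)\exp\Bigl(\int\operatorname{div}u\,\mathrm dt\Bigr);\mathbb T_\epsilon\Bigr]\le1 .
$$

*Proof.* For each path of $W$, solve

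$$
\Phi_t(y)=y+\int_0^tu(s,\Phi_s(y))\,\mathrm ds+W_t .
$$

Subtracting $W_t+\int_0^tr\,\mathrm ds$ from $\Phi_t$ turns this into an ordinary differential equation covered by Lemma A.3. Hence $\Phi_T$ is a $C^1$ diffeomorphism and

$$
\det\nabla\Phi_T(y)=\exp\int\operatorname{div}u(t,\Phi_t(y))\,\mathrm dt .
$$

By Lemma A.1, $M(u)\,\mathrm dQ_\epsilon$ is the law of $t\mapsto\Phi_t(y)$ when $y$ is uniform on $\epsilon\mathbb U$ and independent of $W$. A path in the tube ends in $\epsilon\mathbb U$, so the expectation in the statement is at most

$$
\frac1{b_n\epsilon^n}\,\mathrm E\int_{\Phi_T^{-1}(\epsilon\mathbb U)}\det\nabla\Phi_T(y)\,\mathrm dy .
$$

This equals one by the change of variables formula. ∎

**Lemma 2.4** (exponential bound in the tube). *Let $K:=e^{3\lambda T}/\kappa$. For every $\epsilon\in(0,1)$, every drift $V$ and every field $v$,*

$$
\mathrm E_\epsilon\Bigl[M(V)\exp\Bigl(\frac12\int\operatorname{div}v\,\mathrm dt-\frac1{2\epsilon^2}\int|V-v|^2\mathrm dt\Bigr)\Bigm|\mathbb T_\epsilon\Bigr]\le K .
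$$

*Proof.* Put $\alpha:=1-\epsilon^2$. The function $\gamma_\epsilon(y):=\gamma(\alpha y/\epsilon)$ is smooth and positive near the closure of $\epsilon\mathbb U$. Choose a smooth, compactly supported $w\colon\mathbb R^n\to\mathbb R^n$ equal to $\nabla\ln\gamma_\epsilon$ on $\epsilon\mathbb U$. On that ball,

$$
\operatorname{div}w+|w|^2=\Delta\gamma_\epsilon/\gamma_\epsilon=-2\lambda\alpha^2/\epsilon^2 .
\tag{2.5}
$$

Define the field $u:=v-\alpha w$ and the drift $D:=V-u$. Since $u=V-D$, the parallelogram law gives

$$
M(V+D)\,M(u)=M(V)^2\exp\Bigl(-\int|D|^2\mathrm dt\Bigr).
$$

Apply (2.4) to $V+D$ and Lemma 2.3 to $u$. By the Cauchy–Schwarz inequality,

$$
\mathrm E_\epsilon\Bigl[M(V)\exp\Bigl(\frac12\int\bigl(\operatorname{div}u-|D|^2\bigr)\mathrm dt\Bigr);\mathbb T_\epsilon\Bigr]\le1 .
\tag{2.6}
$$

Now $D=\alpha w+(V-v)$ and $\alpha+\epsilon^2=1$, so convexity gives $|D|^2\le\alpha|w|^2+\epsilon^{-2}|V-v|^2$. By (2.5) and $\alpha^3\ge1-3\epsilon^2$, we have on the tube

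$$
\operatorname{div}u-|D|^2\ \ge\ \operatorname{div}v-\frac{|V-v|^2}{\epsilon^2}+\frac{2\lambda}{\epsilon^2}-6\lambda .
$$

Insert this in (2.6), divide by $Q_\epsilon(\mathbb T_\epsilon)$, and use the lower bound in (2.3). ∎

*Proof of Theorem 2.2.* If $\theta\notin\mathbb A$, then $P(\mathbb B_\epsilon)=0$ for small $\epsilon$. So let $\theta\in\mathbb A$.

Consider values $\zeta$ of $Z_0$ and $\vartheta\in\mathbb A$ of $\Theta$ with $|\zeta-z_0|<\epsilon$ and $|\vartheta-\theta|<\epsilon$. On the path space, let $\hat Z$ solve

$$
\mathrm d\hat Z_t=h(t,x(t)+\boldsymbol GY_t,\hat Z_t,\vartheta)\,\mathrm dt,\qquad \hat Z_0=\zeta,
$$

and define the drift

$$
U_t:=\boldsymbol G^{-1}\bigl[f(t,x(t)+\boldsymbol GY_t,\hat Z_t,\vartheta)-\dot x(t)\bigr].
$$

Below, every $o(\cdot)$ refers to $\epsilon\downarrow0$ and is uniform in $t$, $\zeta$, $\vartheta$ and the path in $\mathbb T_\epsilon$, up to null sets. Steps 1 and 2 show that

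$$
\mathrm E_\epsilon[M(U)\mid\mathbb T_\epsilon]=e^J+o(1).
\tag{2.7}
$$

*Step 1: pathwise estimates on the tube.* Assumptions 2.1b–c give

$$
|h(t,x+\boldsymbol GY,\hat Z,\vartheta)-h(t,x,z,\theta)|\le o(1)+L^\theta|\hat Z-z| .
$$

By Grönwall's inequality,

$$
\|\hat Z-z\|_\infty=o(1).
\tag{2.8}
$$

Thus all arguments of $f$ and $h$ stay in a fixed compact subset of $[0,T]\times\mathbb R^n\times\mathbb R^q\times\mathbb A$, and

$$
\int|U|^2\mathrm dt=\int\bigl|\boldsymbol G^{-1}[f(t,x,z,\theta)-\dot x]\bigr|^2\mathrm dt+o(1).
\tag{2.9}
$$

Choose $C^1$ functions $g_\epsilon$ with $g_\epsilon\to\dot x$ in $L^2$ and $\epsilon(\|g_\epsilon\|_\infty+\|\dot g_\epsilon\|_\infty)\to0$. Any $C^1$ approximating sequence will do if it is traversed slowly enough. Write $U=S+V$, where

$$
S_t:=\boldsymbol G^{-1}\bigl[f(t,x(t),\hat Z_t,\vartheta)-g_\epsilon(t)\bigr].
$$

By Assumption 2.1d, $t\mapsto f(t,x(t),\hat Z_t,\vartheta)$ is absolutely continuous. On the tube, its size and total variation are bounded uniformly, because $\dot x$ is integrable and $h$ is bounded there. Integration by parts and $\|Y\|_\infty<\epsilon$ give

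$$
\int S\cdot\mathrm dY=S_T\cdot Y_T-S_0\cdot Y_0-\int\dot S\cdot Y\,\mathrm dt=o(1).
\tag{2.10}
$$

We compare the remaining drift $V$ with an affine field $v$:

$$
\begin{aligned}
V_t&=\boldsymbol G^{-1}\bigl[g_\epsilon(t)-\dot x(t)+f(t,x(t)+\boldsymbol GY_t,\hat Z_t,\vartheta)-f(t,x(t),\hat Z_t,\vartheta)\bigr],\\
v(t,y)&:=\boldsymbol G^{-1}\bigl[g_\epsilon(t)-\dot x(t)+\nabla_{\mathrm x}f(t,x(t),z(t),\theta)\,\boldsymbol Gy\bigr].
\end{aligned}
$$

The mean value inequality, (2.8) and the uniform continuity of $\nabla_{\mathrm x}f$ on compact sets give $V_t-v(t,Y_t)=o(\epsilon)$. Also $\int|V|^2\mathrm dt=o(1)$, by the choice of $g_\epsilon$. Hence, for small $\epsilon$, there is a number $\sigma=\sigma(\epsilon)\in(0,1)$, independent of $\zeta$ and $\vartheta$ and tending to zero, such that

$$
\int|V|^2\mathrm dt+\frac1{\epsilon^2}\int|V-v|^2\mathrm dt\le\sigma^2\qquad\text{on }\mathbb T_\epsilon .
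\tag{2.11}
$$

Similar matrices have equal traces, so $\operatorname{div}v=\operatorname{div}_{\mathrm x}f(t,x,z,\theta)$. Together with (2.9) and (2.10), this gives

$$
\ln M(U)=J+N+o(1),\qquad N:=\int V\cdot\mathrm dY+\frac12\int\operatorname{div}v\,\mathrm dt .
\tag{2.12}
$$

*Step 2: the term $N$ is negligible.* Apply Lemma 2.4 to the pairs $(V/\sigma,\,v/\sigma)$ and $(-V/\sigma,\,-v/\sigma)$. By (2.11),

$$
\mathrm E_\epsilon\bigl[e^{\pm N/\sigma}\bigm|\mathbb T_\epsilon\bigr]\le Ke^{1/2}\le2K .
$$

Since $\sigma<1$, convexity gives $|e^N-1|\le e^{|N|}-1\le\sigma e^{|N|/\sigma}$. Therefore

$$
\mathrm E_\epsilon\bigl[\,|e^N-1|\bigm|\mathbb T_\epsilon\bigr]\le4K\sigma\to0,
$$

and (2.7) follows from (2.12).

*Step 3: integration against the prior.* By Assumption 2.1c, the system (2.1) has a unique solution for each path of $W$. By Assumption 2.1a, $W$ is independent of $(X_0,Z_0,\Theta)$. Given $(X_0,Z_0,\Theta)=(x(0)+\boldsymbol Gy,\zeta,\vartheta)$, the process $\Xi:=\boldsymbol G^{-1}(X-x)$ therefore solves

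$$
\mathrm d\Xi_t=U_t(\Xi)\,\mathrm dt+\mathrm dW_t,\qquad \Xi_0=y .
$$

Let $p(y,\zeta,\vartheta)$ be the probability that this solution lies in $\mathbb T_\epsilon$. Then

$$
P(\mathbb B_\epsilon)=|\det\boldsymbol G|\int_{\substack{|\vartheta-\theta|<\epsilon\\ \vartheta\in\mathbb A}}\int_{|\zeta-z_0|<\epsilon}\int_{\epsilon\mathbb U}
\pi(x(0)+\boldsymbol Gy,\zeta,\vartheta)\,p(y,\zeta,\vartheta)\,\mathrm dy\,\mathrm d\zeta\,\mathrm d\vartheta .
$$

On the domain of integration, $\pi=\pi_0+o(1)$ uniformly, where $\pi_0:=\pi(x(0),z_0,\theta)$. By Lemma A.1, (2.3) and (2.7),

$$
\int_{\epsilon\mathbb U}p\,\mathrm dy=b_n\epsilon^n\,\mathrm E_\epsilon[M(U);\mathbb T_\epsilon]
=b_n\epsilon^n\kappa e^{-\lambda T/\epsilon^2}\bigl(e^J+o(1)\bigr).
$$

If $\pi_0>0$, then $\theta$ is interior to $\mathbb A$, and for small $\epsilon$ the pairs $(\zeta,\vartheta)$ fill a set of volume $b_qb_m\epsilon^{q+m}$. If $\pi_0=0$, the volume is at most this, and the limit in (2.2) is zero. In both cases (2.2) holds with

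$$
a_1=|\det\boldsymbol G|\,b_qb_m\Bigl(\int_{\mathbb U}\gamma\Bigr)^2,\qquad a_2=\lambda T .\qquad∎
$$

**Remark 2.5** (other cross sections). Rotational symmetry was never used. The proof is unchanged if $\mathbb U$ is the open unit ball of any norm on $\mathbb R^n$ and that norm is used for the path in $\mathbb B_\epsilon$. The quantities $\gamma$, $\lambda$ and the volume of $\mathbb U$ change, but $J$ does not.

### 2.2 Posterior fictitious density

The posterior formula (Dutra, 2014, Thm. 2.22) follows by the same short argument as in the thesis. Let $\psi(\eta\mid X,Z,\Theta)$ be the likelihood of an observed value $\eta$.

**Corollary 2.6** (joint posterior fictitious density). *Let Assumption 2.1 hold. Suppose that $\psi(\eta\mid\cdot)$ is continuous, with the supremum norm on paths, and that $c:=\mathrm E[\psi(\eta\mid X,Z,\Theta)]$ lies in $(0,\infty)$. Then, with the notation of Theorem 2.2,*

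$$
\lim_{\epsilon\downarrow0}\frac{P(\mathbb B_\epsilon\mid\eta)}{a_1e^{-a_2/\epsilon^2}\epsilon^{m+n+q}}
=c^{-1}\,\psi(\eta\mid x,z,\theta)\,\pi(x(0),z_0,\theta)\,e^J .
$$

*Proof.* Bayes' formula reads $P(\mathbb B_\epsilon\mid\eta)=c^{-1}\mathrm E[\psi(\eta\mid X,Z,\Theta);\mathbb B_\epsilon]$, so we may assume $\theta\in\mathbb A$. By (2.8) and continuity, the integrand is $\psi(\eta\mid x,z,\theta)+o(1)$ on $\mathbb B_\epsilon$, uniformly outside a null set. Now apply Theorem 2.2. ∎

## 3 Conclusions

Lemma 2.4 controls at once the roughness of $\dot x$, the full Jacobian matrix of the drift, and the Taylor remainder with its dependence on the clean states. The rest of the proof is pathwise calculus. The random initial state, an added complication in the original proof, is what allows the change of variables in Lemma 2.3. The argument also uses that the noise is additive. We make no claim for fixed initial states or diffusions on manifolds, which lie outside Dutra's theorem.

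## Appendix A: Collected theorems

**Lemma A.1** (Girsanov's theorem; Liptser and Shiryaev, 2001, Thm. 7.7, in vector form and conditionally on the initial value). *Let $F$ be a drift. Let the continuous adapted process $\Xi$ satisfy $\mathrm d\Xi_t=F_t(\Xi)\,\mathrm dt+\mathrm dW_t$, with $\Xi_0$ uniform on $\epsilon\mathbb U$ and independent of $W$. Then the law of $\Xi$ is $M(F)\,\mathrm dQ_\epsilon$.*

Novikov's condition is not required here. One stops when $\int_0^t|F|^2\mathrm ds$ reaches $k$, and the events $\{\int|F|^2\mathrm dt<k\}$ exhaust the path space.

**Lemma A.2** (eigenfunction expansion; Port and Stone, 1978, Sec. 4.7; Gilbarg and Trudinger, 2001, Thm. 8.38). *On a bounded connected open set $\mathbb U$, the operator $-\frac12\Delta$ with Dirichlet conditions has an orthonormal basis of eigenfunctions $\gamma_k$, with eigenvalues $0<\lambda_1<\lambda_2\le\cdots$. The function $\gamma_1$ can be taken smooth and positive in $\mathbb U$. For $\tau>0$,*

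$$
\int_{\mathbb U}P(y+W_t\in\mathbb U\text{ for all }t\le\tau)\,\mathrm dy=\sum_{k\ge1}e^{-\lambda_k\tau}\Bigl(\int_{\mathbb U}\gamma_k\Bigr)^2 .
$$

The coefficients are nonnegative and, by Parseval's identity, sum to the volume of $\mathbb U$. Taking $\tau=T/\epsilon^2$ gives both parts of (2.3).

**Lemma A.3** (Liouville's formula; Hartman, 1964, Chap. V, Sec. 3). *Let $a\colon[0,T]\times\mathbb R^n\to\mathbb R^n$ be continuous, with $\nabla_ya$ continuous and bounded. Let $\varphi_t(y)$ solve $\dot\varphi=a(t,\varphi)$ with $\varphi_0=y$. Then $\varphi_T$ is a $C^1$ diffeomorphism of $\mathbb R^n$, and $\det\nabla\varphi_T(y)=\exp\int\operatorname{div}a(t,\varphi_t(y))\,\mathrm dt$.*
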